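\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\MUR}{MU_{\mathbb R}}
\newcommand{\MUG}{MU^{((G))}}
\newcommand{\eC}{e_{\mathbb C}}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Hurewicz images of $\Z$-homotopy fixed points]{The Hurewicz image of the \(\Z\)-homotopy fixed points of \(C_n\) ring spectra and of norms of \(\MUR\)}
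\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hill and Zeng showed that the Hurewicz image of the \(\Z\)-homotopy fixed points of the norm of Real bordism to \(C_{2^r}\) is bounded by the image of \(J\) spectrum. We compute this image for every \(r\). In positive degrees it is generated by the \(\mu\)-family of Adams, by \(\nu\) if \(r\geq 2\), and by \(\sigma\) if \(r\geq 3\).

We then treat every cyclic group \(C_n\), acting on any homotopy commutative ring spectrum with even homotopy. Outside of the \(\mu\)-family, the Hurewicz image in positive degrees is always finite, and we give an explicit vanishing range. Norms of \(\MUR\) show that this range is optimal up to an absolute constant factor, that the factor tends to \(1\) as the prime grows, and that the range is exactly optimal at the odd primes which divide \(n\) once.
\end{abstract}

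\maketitle

\section{Introduction}

Two actions of \(\Z\) on complex \(K\)-theory have long been used to study the stable stems. A suitable Adams operation of infinite order has homotopy fixed points which see the whole complex \(e\)-invariant at a given prime \cite{Adams, Bousfield}. Complex conjugation has order two, and its \(\Z\)-homotopy fixed points, self-conjugate \(K\)-theory, see only the elements \(\mu_{8j+1}\) of Adams, the first of which is \(\eta\).

Hill--Zeng \cite{HZ} placed the second example in a general setting. For a \(C_n\)-spectrum \(E\), they identified \(E^{h\Z}\) with the fixed points of the quotient \(E/a_{\lambda}\) by the Euler class of the standard rotation representation. They computed the homotopy of this quotient for the hyperreal bordism spectra \(\MUG=N_{C_2}^{G}\MUR\) of Hill--Hopkins--Ravenel \cite{HHR}, where \(G=C_{2^r}\). Their analysis ends with an upper bound: the Hurewicz image of \((\MUG)^{h\Z}\) factors through the connective image of \(J\) spectrum \cite[Section 4.5]{HZ}. They also observed that the Real Johnson--Wilson theories give the same image as self-conjugate \(K\)-theory, and that larger groups give more. Our first result replaces the bound by the exact answer.

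\begin{theorem}\label{thm:Hyperreal}
Let \(G=C_{2^r}\) with \(r\geq 1\), and let \(m>0\). The image of
\[
\pi_m S^0\to\pi_m\big(\MUG\big)^{h\Z}
\]
is \(\Z/2\) in the following cases, and it is zero in all others.
\begin{enumerate}
\item \(m\equiv 1\bmod 8\), where it is generated by \(\mu_m\).
\item \(m=3\) and \(r\geq 2\), where it is generated by \(\nu\).
\item \(m=7\) and \(r\geq 3\), where it is generated by \(\sigma\).
\end{enumerate}
\end{theorem}

Thus the image stops growing at \(C_8\), and the only classes gained over self-conjugate \(K\)-theory have Hopf invariant one. We prove this in Section~\ref{sec:Hyperreal}, together with the same statement for an automorphism of order \(2^r\) of a Lubin--Tate theory. The proof evaluates classes on formal modules, as in the detection theorems of Ravenel \cite{RavenelArf} and of \cite[Section 11]{HHR}. To get vanishing as well as detection, we show that this evaluation loses no information.

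Li--Shi--Wang--Xu proved that the Hopf maps are non-zero in the \(G\)-fixed points of \(\MUG\) \cite{LSWX}. For \(C_4\), the class \(\nu\) has slice filtration one \cite{HHRC4, Hill}, and Hill predicted from computations that \(\sigma\) reaches filtration one for \(C_8\) \cite[Section 7]{Hill}. By \cite[Section 4.5]{HZ}, a spherical class is non-zero in the \(\Z\)-homotopy fixed points exactly when its slice filtration is at most one, so the prediction follows.

\begin{corollary}
The image of \(\sigma\) in \(\pi_7^G\MUG\) has slice filtration one if and only if \(|G|\geq 8\).
\end{corollary}

The construction of \cite{HZ} applies to every \(C_n\)-spectrum, and we can ask for the Hurewicz image in much the same generality.

\begin{definition}
An \emph{even \(C_n\)-ring} is a \(C_n\)-spectrum whose underlying spectrum is a homotopy commutative ring spectrum with homotopy in even degrees, on which \(C_n\) acts by ring maps.
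\end{definition}

Given a prime \(p\), put \(k_j=(p^j-1)/(p-1)\), let \(B_0=1\), and for \(j\geq 1\) let
\[
B_j=\begin{cases}
p+1 & p\text{ odd and } j=1,\\
(p+37)p^{j-1} & p\text{ odd and } j\geq 2,\\
162\cdot 2^j & p=2.
\end{cases}
\]

\begin{theorem}\label{thm:General}
Let \(E\) be an even \(C_n\)-ring, and let \(p^r\) be the exact power of \(p\) dividing \(n\). Apart from the images of the \(\mu_{8j+1}\) when \(p=2\), the \(p\)-primary Hurewicz image of \(E^{h\Z}\) in positive degrees lies in the degrees \(2k(p-1)-1\) with \(k<B_r\).
\end{theorem}

This is proved in Section~\ref{sec:Vanishing}. The main observation is that the \(r\)th power of an equivariant Frobenius lift annihilates the first cohomology of a group of order \(p^r\).

The universal even \(C_n\)-ring is \(N_e^{C_n}MU\), which is the restriction to \(C_n\) of the norm of \(\MUR\) to \(C_2\times C_n\). It shows that there is little room to improve Theorem~\ref{thm:General}. Let \(\xi_k\) generate the \(p\)-primary part of the Adams--Novikov \(1\)-line in stem \(2k(p-1)-1\), and let \(|\xi_k|\) be its order. As we explain in Section~\ref{sec:eInvariant}, \(\xi_k\) has an image in the homotopy of \(E^{h\Z}\), and for odd \(p\) this generates the \(p\)-primary Hurewicz image.

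\begin{theorem}\label{thm:Free}
Let \(p^r\) be the exact power of \(p\) dividing \(n\), and let \(0\leq j\leq r\). The order of the image of \(\xi_k\) in the homotopy of \((N_e^{C_n}MU)^{h\Z}\) is
\begin{enumerate}
\item at least \(\min(|\xi_k|,p^{r-j})\) if \(k<k_{j+2}\), and
\item at most \(p^{r-j}\) if \(k\geq B_j\), provided that \(k\) is even when \(p=2\).
\end{enumerate}
\end{theorem}

For odd \(p\) and \(r\geq 1\), the best possible value of \(B_r\) in Theorem~\ref{thm:General} therefore lies between
\[
p^r+p^{r-1}+\dots+1\quad\text{and}\quad p^r+37p^{r-1},
\]
and for \(r=1\) it is \(p+1\). At each prime, the Hurewicz image for any element of any finite group \(G\supset C_2\), acting on \(N_{C_2}^G\MUR\), is one of those in Theorems~\ref{thm:Hyperreal} and~\ref{thm:Free}. In particular, we get the complete answer for a large class of cyclic groups.

\begin{corollary}\label{cor:Squarefree}
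Let \(n=2^rm\) with \(r\geq 1\) and \(m\) odd and squarefree. In positive degrees, the Hurewicz image of \((N_{C_2}^{C_n}\MUR)^{h\Z}\) is the sum of the groups in Theorem~\ref{thm:Hyperreal} and of one copy of \(\Z/p\) in degree \(2k(p-1)-1\) for each prime \(p\mid m\) and each \(1\leq k\leq p\).
\end{corollary}

The two bounds of Theorem~\ref{thm:Free} do not meet in every degree. Section~\ref{sec:Remaining} records what is left open.

\section{The \texorpdfstring{\(e\)}{e}-invariant and \texorpdfstring{\(\Z\)}{Z}-homotopy fixed points}\label{sec:eInvariant}

\subsection{The Adams--Novikov \texorpdfstring{\(1\)}{1}-line}
For \(d>0\), the group
\[
\cE_d=\Ext^{1,2d}_{MU_\ast MU}(MU_\ast,MU_\ast)
\]
consists of the classes modulo \(MU_{2d}\) of those \(\xi\in MU_{2d}\otimes\Q\) for which \(\eta_R\xi-\eta_L\xi\) is integral. Given \(x\in\pi_{2d-1}S^0\), choose generators \(\iota\) and \(y\) of the \(MU\)-homology of the cone \(Cx\), on the bottom and top cells. There is a unique \(\xi\) such that \(y-\xi\iota\) is rationally spherical, and its class is the complex \(e\)-invariant \(\eC(x)\in\cE_d\).

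\begin{notation}
At a prime \(p\), we use Quillen's ring maps \(BP\to MU_{(p)}\to BP\). The logarithm coefficients \(\ell_j\), the Hazewinkel generators \(v_j\), and the classes \(t_j\in BP_\ast BP\) satisfy \(\ell_0=t_0=1\) and
\begin{equation}\label{eq:BP}
p\ell_j=\sum_{i=0}^{j-1}\ell_iv_{j-i}^{p^i},\qquad \eta_R\ell_j=\sum_{i=0}^{j}\ell_it_{j-i}^{p^i}.
\end{equation}
We write \(\ord\) for the \(p\)-adic valuation. We set \(\eps=1\) if \(p=2\) and \(\eps=0\) otherwise.
\end{notation}

\begin{theorem}[{\cite{Adams, MRW}; see \cite[Theorem 5.2.6 and Section 5.3]{GreenBook}}]\label{thm:OneLine}
The \(p\)-primary part of \(\cE_d\) vanishes unless \(d=k(p-1)\). In that case it is cyclic, generated by
\[
\xi_k=\begin{cases}
(v_1^k+2kv_1^{k-3}v_2)/4k & p=2\text{ and }k\geq 4\text{ even},\\
v_1^k/pk & \text{otherwise},
\end{cases}
\]
and \(|\xi_k|\) is the \(p\)-part of the displayed denominator. The map \(\eC\) is onto, with two exceptions at the prime \(2\): it is zero if \(d\equiv 3\bmod 4\), and its image has index two if \(d\equiv 2\bmod 4\) and \(d>2\). The classes \(\mu_{8j+1}\), \(\nu\) and \(\sigma\) map to generators.
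\end{theorem}

\subsection{A cocycle for the Hurewicz map}
Let \(E\) be an even \(C_n\)-ring with underlying homotopy \(E_\ast\), and let \(\gamma\) generate \(C_n\). Since \(E^{h\Z}\) is the fiber of \(\gamma-1\), we have
\[
\pi_{2d}E^{h\Z}=(E_{2d})^{\gamma},\qquad \pi_{2d-1}E^{h\Z}=E_{2d}/(\gamma-1).
\]
The Hurewicz map is induced by \(1\in(E_0)^\gamma\). Evaluating cocycles at \(\gamma\) embeds \(H^1(C_n;E_{2d})\) in \(\pi_{2d-1}E^{h\Z}\).

By evenness, there is a ring map \(\theta\colon MU\to E\). The product of its translates is a ring map
\begin{equation}\label{eq:Universal}
N_e^{C_n}MU=MU^{\wedge n}\to E
\end{equation}
of underlying spectra, which commutes with \(\gamma\) up to homotopy. If \(\xi\) represents a class in \(\cE_d\) and is placed in the first factor, then \(g\mapsto g\xi-\xi\) is a cocycle with values in \(\pi_{2d}MU^{\wedge n}\). Its image defines a homomorphism
\[
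\delta_E\colon\cE_d\to H^1(C_n;E_{2d})\subset\pi_{2d-1}E^{h\Z}.
\]
Two choices of \(\theta\) give cocycles which differ by the coboundary of the image of \(\eta_R\xi-\eta_L\xi\). Hence \(\delta_E\) is natural for ring maps which commute with \(\gamma\) up to homotopy. If \(E_\ast\) is torsion free, then \(\delta_E(\xi)=0\) if and only if \(\theta(\xi)\) is congruent modulo \(E_{2d}\) to an invariant element of \(E_{2d}\otimes\Q\).

The following is the standard description of the \(1\)-line of the comparison map used in \cite[Section 11]{HHR} and \cite{HZ}.

\begin{proposition}\label{prop:Cocycle}
The Hurewicz map of \(E^{h\Z}\) vanishes in positive even degrees. In degree \(2d-1\), it is \(\pm\delta_E\circ\eC\).
\end{proposition}
\begin{proof}
The first claim holds because the positive stems vanish in \(MU_\ast\). For the second, \eqref{eq:Universal} lets us assume that \(E=N_e^{C_n}MU\). The image of \(x\in\pi_{2d-1}S^0\) is, up to sign, the image of \(1\) under the connecting map of the snake lemma for \(\gamma-1\) acting on
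\[
0\to E_{2d}\to E_{2d}(Cx)\to E_0\to 0.
\]
The class \(y\) lifts \(1\). Since \(y-\xi\iota\) is rationally spherical, it is fixed by \(\gamma\), and so \((\gamma-1)y=(\gamma\xi-\xi)\iota\).
\end{proof}

\subsection{Reduction to two families of norms}
Restriction to the Sylow \(p\)-subgroup \(P\) of \(C_n\) is injective on the \(p\)-primary part of \(H^1\). The \(p\)-primary part of \(\ker\delta_E\) therefore depends only on the restriction of \(E\) to \(P\).

\begin{proposition}\label{prop:Reduction}
Let \(G\) be a finite group containing \(C_2\), let \(P\) be a cyclic \(p\)-subgroup, and let \(E\) be the restriction of \(N_{C_2}^G\MUR\) to \(P\). Then \(\ker\delta_E=\ker\delta_{E'}\), where \(E'=N_{C_2}^P\MUR\) if \(P\) contains a conjugate of \(C_2\), and \(E'=N_e^PMU\) otherwise.
\end{proposition}
\begin{proof}
By the double coset formula, \(E\) is a smash product of copies of \(E'\) and of \(N_e^PMU\), with at least one copy of \(E'\). The inclusion of that copy is a ring map \(E'\to E\). Multiplication and \eqref{eq:Universal} give a ring map \(E\to E'\). Both commute with \(P\) up to homotopy.
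\end{proof}

\section{The Hurewicz image for hyperreal spectra}\label{sec:Hyperreal}

In this section \(p=2\), \(G=C_{2^r}\), and \(q=2^{r-1}\). Let \(R\) be the underlying homotopy of \(\MUG\), localized at \(2\). By \cite[Section 5.4]{HHR},
\[
R=\Z_{(2)}[\gamma^jx_i\mid i\geq 1,\ 0\leq j<q],\qquad |x_i|=2i,\qquad \gamma^qx_i=(-1)^ix_i.
\]

\subsection{The first cohomology group}
Let \(\zeta\) be a primitive \(2^r\)th root of unity. The ring \(A=\Z_{(2)}[\zeta]\) is a discrete valuation ring with uniformizer \(\varpi=\zeta-1\). Let \(L=A[x_1,x_2,\dots]\), with \(\gamma\) acting on \(L_{2k}\) by \(\zeta^k\). We have an equivariant ring map
\[
\chi\colon R\to L,\qquad \chi(\gamma^jx_i)=\zeta^{ij}x_i.
\]

\begin{lemma}\label{lem:HOne}\mbox{}
\begin{enumerate}
\item The group \(H^1(G;R_{2k})\) is killed by \(2\), and it vanishes if \(2^r\mid k\). Otherwise, it restricts injectively to the subgroup \(K\) of order \(2^{1+\ord k}\).
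\item If \(K=G\), then sending a cocycle \(c\) to \(\chi(c(\gamma))\) gives an injection of \(H^1(G;R_{2k})\) into \(L_{2k}/\varpi\).
\end{enumerate}
\end{lemma}
\begin{proof}
The group \(G\) permutes the monomials up to sign, and \(G/C_2\) permutes the variables freely up to sign. A monomial whose stabilizer in this sense is \(H=\langle h\rangle\) therefore has the form
\[
\pm\, m\cdot hm\cdots h^{|H|/2-1}m
\]
for a monomial \(m\) of degree \(2a\), where \(k=a|H|/2\). The element \(h\) multiplies it by \((-1)^a\). By Shapiro's lemma, its orbit contributes \(\Z/2\) to \(H^1\) if \(a\) is odd, which is to say \(H=K\), and it contributes nothing otherwise. The cohomology of a module induced from \(K\) restricts injectively to \(K\). This gives (1).

If \(K=G\), then \(\gamma\) acts on \(L_{2k}\) by \(-1\), so the map in (2) is well defined. A basis of \(H^1\) is given by the cocycles with \(c(\gamma)=m\cdot\gamma m\cdots\gamma^{q-1}m\), where \(m\) runs over the monomials in \(x_1,x_2,\dots\) of degree \(2k/q\). These map to the distinct monomials \(m^q\) in \(L/\varpi=\F_2[x_1,x_2,\dots]\).
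\end{proof}

\subsection{Valuations}
For \(z\in R\otimes\Q\), let \(\|z\|\) be the least valuation of a coefficient of \(\chi(z)\), normalized so that \(2\) has valuation \(1\) and \(\varpi\) has valuation \(1/q\). We orient \(\MUG\) by its first smash factor.

\begin{lemma}\label{lem:Valuations}
We have \(\|v_1\|=1-1/q\). If \(q\geq 2\), then \(\|v_2\|\geq 0\).
\end{lemma}
\begin{proof}
By \eqref{eq:BP}, there are \(t_1,t_2\in R\) with
\[
\gamma\ell_1-\ell_1=t_1,\qquad \gamma\ell_2-\ell_2=t_2+\ell_1t_1^2.
\]
The group \(R_2\) is spanned by the \(\gamma^jt_1\) and by \(v_1=2\ell_1\). Since \(\gamma^q\ell_1=-\ell_1\), we have \(v_1=-\sum_{j<q}\gamma^jt_1\). Thus \(t_1\) generates \(R_2\) as a \(G\)-module, and so \(\|t_1\|=0\). Both \(\zeta-1\) and \(\zeta^3-1\) are uniformizers, which gives \(\|\ell_1\|=-1/q\) and \(\|\ell_2\|\geq -2/q\). Now use \(v_1=2\ell_1\) and \(v_2=2\ell_2-4\ell_1^3\).
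\end{proof}

\begin{theorem}\label{thm:Algebraic}
The class \(\delta(\xi_k)\in H^1(G;R_{2k})\) is non-zero exactly when \(k\) is odd, or \(k=2\) and \(r\geq 2\), or \(k=4\) and \(r\geq 3\).
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:HOne}(1) and Proposition~\ref{prop:Reduction}, the class is zero if \(2^r\mid k\), and otherwise we may replace \(G\) by \(K\). So assume that \(k=qa\) with \(a\) odd. Then
\[
\chi(\gamma\xi_k-\xi_k)=-\chi(2\xi_k).
\]
By Lemma~\ref{lem:HOne}(2), the class is non-zero if and only if \(\|2\xi_k\|=0\).

If \(k\) is odd, then \(q=1\) and \(\|2\xi_k\|=\|v_1^k\|=0\). If \(k=2\), then \(q=2\) and \(\|2\xi_k\|=\|v_1^2/2\|=0\). If \(k\geq 4\) is even, then
\[
2\xi_k=\frac{v_1^k}{2k}+v_1^{k-3}v_2.
\]
By Lemma~\ref{lem:Valuations}, the second summand has positive valuation, and the first has valuation
\[
a(2^{r-1}-1)-r.
\]
For \(r=2\) this is positive, because \(a\geq 3\). For \(r=3\) it is \(3a-3\), which vanishes only for \(k=4\). For \(r\geq 4\) it is positive.
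\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hyperreal}]
By Proposition~\ref{prop:Cocycle} and Lemma~\ref{lem:HOne}, the image in degree \(2k-1\) is contained in the group of order at most two generated by \(\delta(\xi_k)\). Among the values of \(k\) in Theorem~\ref{thm:Algebraic}, the map \(\eC\) is zero for \(k\equiv 3\bmod 4\). For the others, Theorem~\ref{thm:OneLine} shows that a generator is hit by \(\mu_{2k-1}\), \(\nu\) or \(\sigma\).
\end{proof}

\subsection{The Lubin--Tate spectra}

\begin{corollary}
Let \(E\) be the Lubin--Tate spectrum of a formal group \(\Gamma\) of finite height over a perfect field \(\F\) of characteristic \(2\). Let \(\Z\) act through an automorphism of \(\Gamma\) of order \(2^r>1\). In positive degrees, the Hurewicz image of \(E^{h\Z}\) is the one given in Theorem~\ref{thm:Hyperreal}.
\end{corollary}
\begin{proof}
The equivariant orientation \(\MUG\to E\) of Hahn--Shi \cite{HahnShi} shows that the image is no larger. It remains to see that the classes in Theorem~\ref{thm:Algebraic} stay non-zero, and for this we may restrict to \(K\) and assume that \(G=K\).

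The automorphism makes \(\Gamma\) a formal \(\Z_2[\zeta]\)-module. Its universal deformation as a formal module lives over a power series ring \(O\) over \(W(\F)[\zeta]\), and it has height one as a formal module at the generic point of \(O/\varpi\) \cite{Drinfeld, GrossHopkins}. The automorphism lifts to this deformation. We therefore get an equivariant map \(E_\ast\to O[w^{\pm1}]\), where \(|w|=2\) and \(\gamma\) fixes \(O\) and multiplies \(w\) by a primitive \(2^r\)th root of unity. The height condition says that \(\varpi\ell_1\) is non-zero modulo \(\varpi\). Hence the conclusions of Lemma~\ref{lem:Valuations} hold in \(O[w^{\pm 1}]\), and the same calculation shows that \(2\xi_k\) is non-zero modulo \(\varpi\).
\end{proof}

\section{Detecting classes in the norms of \texorpdfstring{\(MU\)}{MU}}\label{sec:Detection}

For the rest of the paper, \(p\) is any prime and \(G=C_{p^r}\) with \(r\geq 1\). Quillen's maps let us replace \(N_e^GMU\) by \(BP^{\wedge p^r}\). We now write \(R\) for the homotopy of the latter, so that
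\[
R=\Z_{(p)}[v_i,\ t_i(g)\mid i\geq 1,\ 1\neq g\in G],\qquad g\ell_j=\sum_{i=0}^j\ell_i\,t_{j-i}(g)^{p^i}.
\]
Here \(t_0(g)=1\), and \(t_i(1)=0\) for \(i>0\). We abbreviate \(v_1\) to \(v\), and we put \(d=k(p-1)\).

\subsection{A lower bound from Adams operations}
An Adams operation has infinite order, but it has finite order after truncating the formal group law and reducing modulo a power of \(p\). This allows \(G\) to imitate it in a range.

\begin{theorem}\label{thm:Lower}
If \(0\leq j<r\) and \(k<k_{j+2}\), then the order of \(\delta(\xi_k)\in H^1(G;R_{2d})\) is at least \(\min(|\xi_k|,p^{r-j})\).
\end{theorem}
\begin{proof}
For \(a\in\Z_{(p)}^\times\), let \(F_a\) be the \(p\)-typical formal group law with \(\ell_i=a^{p^i-1}/p^i\). The law \(F_1\) has \(v_1=1\) and \(v_i=0\) for \(i>1\), and \(a^{-1}[a]_{F_1}(x)\) is a strict isomorphism from \(F_1\) to \(F_a\) over \(\Z_{(p)}\). Hence the numbers \(T_i(a)\) defined by
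\[
T_i(a)=\frac{a^{p^i-1}-1}{p^i}-\sum_{l=1}^{i-1}\frac{T_{i-l}(a)^{p^l}}{p^l}
\]
lie in \(\Z_{(p)}\). By induction on \(i\),
\begin{equation}\label{eq:Ti}
a\equiv 1\bmod p^s\quad\Longrightarrow\quad T_i(a)\equiv 0\bmod p^{s-i}\quad\text{for }1\leq i\leq s.
\end{equation}

Let \(N=p^r\). For \(z\in R\otimes\Q\) and units \(a_0,\dots,a_{N-1}\), let \(z(a_0,\dots,a_{N-1})\) be the result of the substitution \(\gamma^l\ell_i\mapsto a_l^{p^i-1}/p^i\). On \(R\), this substitution factors through \(BP_\ast(BP^{\wedge N})\), with \(BP_\ast\to\Z_{(p)}\) classifying \(F_1\). So if \(y\in R_{2d}\), then \(y(a_0,\dots,a_{N-1})\) is a polynomial over \(\Z_{(p)}\) in the \(T_i(a_l)\). Since \(k<k_{j+2}\), only \(i\leq j+1\) occur.

Suppose that \(b\in\Z\) satisfies \(\delta(b\xi_k)=0\) and \(\ord b<\ord|\xi_k|\). We must show that \(\ord b\geq r-j\). Choose \(y\in R_{2d}\) so that \(z=b\xi_k+y\) is invariant, and let \(a=1+p^{1+\eps}\). Put \(z_0=z(1,a,\dots,a^{N-1})\). The numerator of \(\xi_k\) takes the value \(1\) on \(F_1\), so
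\[
\ord z_0=\ord b-\ord|\xi_k|.
\]
Homogeneity and invariance give, respectively,
\[
z(a,\dots,a^{N-1},a^N)=a^dz_0,\qquad z(a,\dots,a^{N-1},1)=z_0.
\]
The summand \(b\xi_k\) depends only on the first entry, and \(a^N\equiv 1\bmod p^{r+1+\eps}\). By \eqref{eq:Ti}, the two values are congruent modulo \(p^{r+\eps-j}\). Therefore
\[
\ord(a^d-1)+\ord b-\ord|\xi_k|\geq r+\eps-j.
\]
Finally, \(\ord(a^d-1)=1+\eps+\ord k\leq\eps+\ord|\xi_k|\).
\end{proof}

\subsection{Groups of odd prime order}
For \(G=C_p\), Theorem~\ref{thm:Lower} detects \(\xi_1,\dots,\xi_p\). When \(p\) is odd, nothing else is detected.

\begin{proposition}\label{prop:OrderP}
If \(p\) is odd, \(G=C_p\), and \(k\geq p+1\), then \(\delta(\xi_k)=0\).
\end{proposition}
\begin{proof}
The group \(H^1(G;R)\) is killed by \(p\), so it embeds in \(H^1(G;R/p)\). Write \(t(g)=t_1(g)\). Since \(gv=v+pt(g)\), the image of \(\delta(\xi_k)\) is the class of \(g\mapsto v^{k-1}t(g)\). As \(v\) is invariant modulo \(p\), we need only treat \(k=p+1\). It is enough to find an element of \(R^G\) congruent to \(v^{p+1}\) modulo \(p\).

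Let \(T=\sum_gt(g)\), which is invariant modulo \(p\) because \(gT=T-pt(g)\). From \eqref{eq:BP}, we have \(p\ell_2=v_2+v^{p+1}/p\) and \(gv_2\equiv v_2+vt(g)^p-v^pt(g)\bmod p\). It follows that \(I=\sum_gg(p\ell_2)\) lies in \(R^G\) and that
\[
I\equiv(vT^p-v^pT)+(v^{p+1}+v^pT)=v^{p+1}+vT^p\mod p.
\]
Summing over the two-element subsets of \(G\), we find
\[
\sum_{\{g,h\}}(g\ell_1-h\ell_1)^2=p\sum_gt(g)^2-T^2.
\]
Since \(p\) is odd, \(G\) permutes these subsets freely, so the left side is a trace \(\tr(x)\) with \(x\in R\). Then \(\tr(vT^{p-2}x)\equiv -vT^p\bmod p\), and \(I+\tr(vT^{p-2}x)\) is the required element.
\end{proof}

\section{A vanishing range for all \texorpdfstring{\(C_n\)}{Cn}}\label{sec:Vanishing}

We keep the notation of Section~\ref{sec:Detection}, and we let \(K_j\subset G\) be the subgroup of order \(p^j\). Our aim is to approximate the numerator of \(\xi_k\) by an invariant. We first do so after inverting \(v\) and completing, and we then bound the powers of \(v\) in the denominators. The unit root congruence and the growth conditions used below are modeled on work of Dwork \cite{Dwork} and Katz \cite{Katz}.

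\subsection{Frobenius lifts and Witt vectors}

\begin{lemma}\label{lem:Frobenius}
Let a group \(K\) of order \(p^j\) act on a \(p\)-torsion free commutative ring \(\Lambda\). Let \(\psi\) be an equivariant ring endomorphism with \(\psi(x)\equiv x^p\bmod p\). Then \(\psi^j\) annihilates \(H^1(K;\Lambda)\).
\end{lemma}
\begin{proof}
If \(j=1\), then every class is the Bockstein of some \(x\in(\Lambda/p)^K\). The element \(\psi(x)=x^p\) lifts to the invariant \(\prod_gg\tilde x\), where \(\tilde x\) is any lift of \(x\), so its Bockstein is zero.

In general, choose a normal subgroup \(K'\) of order \(p\). The image of \(\psi\) restricts to zero on \(K'\), so it is inflated from \(H^1(K/K';\Lambda^{K'})\). Since \(p\Lambda\cap\Lambda^{K'}=p\Lambda^{K'}\), the ring \(\Lambda^{K'}\) again satisfies the hypotheses, and we conclude by induction.
\end{proof}

A sequence \((w_0,w_1,\dots)\) in a \(p\)-torsion free ring is a \emph{ghost sequence} if there are elements \(c_l\), its \emph{Witt components}, with
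\begin{equation}\label{eq:Ghost}
w_i=\sum_{l=0}^ip^lc_l^{p^{i-l}}.
\end{equation}
Ghost sequences are preserved by sums, differences and ring maps. If the ring has a Frobenius lift \(\varphi\), then Dwork's lemma says that \((w_i)\) is a ghost sequence if and only if \(w_{i+1}\equiv\varphi(w_i)\bmod p^{i+1}\) for all \(i\) (see \cite[Section 17.6]{Hazewinkel}). We write \(\partial f\) for the coboundary \(g\mapsto gf-f\).

\begin{corollary}\label{cor:Witt}
Let \(K\) have order \(p^j\) and act on a torsion free \(\Z_{(p)}\)-algebra. Let \(w_0,w_1,\dots\) be cocycles such that each \((w_i(g))_i\) is a ghost sequence, with Witt components \(c_i(g)\). Then \(w_j=\partial b\), where \(b\) is a polynomial over \(\Z_{(p)}\) in the \(c_i(g)\) which is homogeneous of degree \(p^j\) when \(c_i(g)\) has degree \(p^i\).
\end{corollary}
\begin{proof}
The Witt vectors \(c(g)\) form a cocycle. It suffices to treat the universal example, the polynomial ring \(\Lambda\) on symbols \(c_i(g)\) for \(g\neq 1\), with the action defined by \(h\cdot c(g)=c(hg)-c(h)\) in \(W(\Lambda)\). This action preserves the grading. The Witt vector Frobenius \(F\) defines a Frobenius lift by \(\psi(c(g))=Fc(g)\), and \(\psi\) is equivariant because \(F\) is natural and additive. By Lemma~\ref{lem:Frobenius}, \(w_j=\psi^jw_0\) is a coboundary \(\partial b\). Replace \(b\) by its component of degree \(p^j\).
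\end{proof}

\subsection{Inverting \texorpdfstring{\(v_1\)}{v1}}
The degree zero part of \(R[v^{-1}]\) is the polynomial ring on
\[
s_i=v_i/v^{k_i}\quad(i\geq 2),\qquad \tau_i(g)=t_i(g)/v^{k_i}\quad(i\geq 1,\ g\neq 1).
\]
Let \(S\) be its \(p\)-completion. Since \(gv/v=1+p\tau_1(g)\) is a unit in \(S\), the group \(G\) acts on \(S\) and on each \(v^kS\). Give \(s_i\) and \(\tau_i(g)\) \emph{weight} \(k_i\). Then \(v^kf\) lies in \(R_{2d}\otimes\Z_p\) if and only if \(f\) is a polynomial of weight at most \(k\).

\begin{definition}
For a real number \(m\geq 0\), let \(S_m\subset S\) consist of the series in which each monomial of weight \(w\) has a coefficient of valuation at least \((w-m)/2\).
\end{definition}

These are closed \(\Z_p\)-submodules, and
\begin{equation}\label{eq:Filtration}
S_mS_{m'}\subset S_{m+m'},\qquad S_m\cap pS=pS_{m+2}.
\end{equation}
They are also \(G\)-stable. Indeed, \(g\) takes a monomial of weight \(w\) to the product of a polynomial of weight at most \(w\) and the element \((1+p\tau_1(g))^{-w}\) of \(S_0\).

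Let \(\Log=p^{-1}\log\colon 1+pS\to S\), and define a cocycle by
\[
\kappa(g)=\Log(gv/v)=\sum_{m\geq 1}\frac{(-p)^{m-1}}{m}\tau_1(g)^m.
\]
The inequality \(2\ord m\leq m-1+\eps\) shows that \(\kappa(g)\in S_{1+\eps}\).

\subsection{A cocycle of Witt vectors}
Let \(D=(p+1)/(p-1)\) if \(p\) is odd, and let \(D=12\) if \(p=2\).

\begin{proposition}\label{prop:Ghost}
There are polynomials \(P_i\in\Z_p[s_2,s_3,\dots]\) of weight at most \(Dp^i\), for \(i\geq 0\), such that the cocycles
\[
w_i=p^{-\eps}(\kappa+\partial P_i)
\]
take values in \(S\), and each \((w_i(g))_i\) is a ghost sequence. If \(p=2\), then \(P_i\equiv s_2\bmod 2\).
\end{proposition}
\begin{proof}
Let \(\varphi\) be the ring map which raises every \(v_i\) and \(t_i(g)\) to the \(p\)th power. It induces a Frobenius lift on \(S\), which need not be equivariant. Hazewinkel's functional equation \cite{Hazewinkel} restates the first formula in \eqref{eq:BP} as \(p\ell_j=\sum_{i=1}^jv_i\varphi^i(\ell_{j-i})\). Substituting it in the formula for \(g\ell_j\), we find that the elements \(u_j(g)=p^j(g\ell_j)/v^{k_j}\) satisfy \(u_0(g)=1\) and
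\begin{equation}\label{eq:Recursion}
u_j(g)=p^j\tau_j(g)+\sum_{i=1}^jp^{i-1}s_i\varphi^i\big(u_{j-i}(g)\big),
\end{equation}
where \(s_1=1\) and \(\tau_j(1)=0\). In particular, they lie in \(1+pS\).

\emph{Step 1: the unit root.} By successive approximation, there is a unique series \(\omega\equiv 1\bmod p\) in the \(s_i\) with
\begin{equation}\label{eq:Omega}
\omega=1+\sum_{i\geq 2}\frac{p^{i-1}s_i}{\varphi(\omega)\cdots\varphi^{i-1}(\omega)}.
\end{equation}
We claim that for all \(g\) and all \(j\geq 1\),
\begin{equation}\label{eq:UnitRoot}
u_j(g)/\varphi\big(u_{j-1}(g)\big)\equiv\omega\mod p^j.
\end{equation}
Call this ratio \(\omega_j\), and divide \eqref{eq:Recursion} by \(\varphi(u_{j-1}(g))\). The \(i\)th summand becomes \(p^{i-1}s_i/\prod_{a=1}^{i-1}\varphi^a(\omega_{j-a})\). By induction, each \(\omega_{j-a}\) here is congruent to \(\omega\) modulo \(p^{j-i+1}\), and the claim follows from \eqref{eq:Omega}.

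\emph{Step 2: its growth.} For \(C>0\), let \(\mathcal D_C\) be the set of series in the \(s_i\) in which every monomial whose coefficient has valuation \(a\) has weight at most \(C(p^a-1)\). This is a closed subring, it contains the inverse of each of its elements congruent to \(1\) modulo \(p\), and \(\varphi(\mathcal D_C)\subset\mathcal D_{pC}\). Take \(C=(p+1)/(p-1)\). For \(i\geq 2\) we have \(k_i\leq C(p^{i-1}-1)\), and hence \(p^{i-1}s_i\mathcal D_{p^{i-1}C}\subset\mathcal D_C\). The approximations to \(\omega\) therefore stay in \(\mathcal D_C\), and so \(\omega\in\mathcal D_C\).

Let \(\beta=(1-p)\Log\omega\), and let \(\beta_j\) be obtained from \(\beta\) by deleting the terms divisible by \(p^j\). A term of \((\omega-1)^m/pm\) comes from \(m\) terms of \(\omega-1\), of valuations \(a_1,\dots,a_m\geq 1\). If it is non-zero modulo \(p^j\), then \(\sum a_l\leq j+\ord m\), so its weight is at most
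\[
C\sum_lp^{a_l}\leq Cm\,p^{j+\ord m-m+1}\leq 2^{\eps}Cp^j.
\]
Thus \(\beta_j\) has weight at most \(2^\eps Cp^j\). Define polynomials by \(f_0=0\) and \(f_{i+1}=\varphi(f_i)+\beta_{i+1}\). Then \(f_i\) has weight at most \(2^\eps Cp^i\).

\emph{Step 3: the ghost condition.} Let \(A_i=(1-p)\Log u_{i+1}(1)\). By \eqref{eq:UnitRoot} and Dwork's lemma, both
\[
(A_i-f_i)_i\quad\text{and}\quad\Big((1-p)\Log\frac{u_{i+1}(g)}{u_{i+1}(1)}\Big)_i
\]
are ghost sequences. Since \(u_j(g)=(gv/v)^{k_j}\,g(u_j(1))\), the \(i\)th term of the second is \((1-p^{i+1})\kappa(g)+\partial A_i(g)\). The sequence \((p^{i+1}\kappa(g))_i\) is also a ghost sequence by Dwork's lemma. Combining the three, we see that \((\kappa(g)+\partial f_i(g))_i\) is a ghost sequence. For odd \(p\), take \(P_i=f_i\).

\emph{Step 4: the prime \(2\).} The sequence \((s_2^{2^i})_i\) is a ghost sequence, and hence so are the values at \(g\) of \(w_i'=\kappa+\partial(f_i+s_2^{2^i})\). Modulo \(2\), both \(\kappa(g)\) and \(\partial s_2(g)\) equal \(\tau_1(g)+\tau_1(g)^2\). So \(w_0'\) is divisible by \(2\). Dwork's lemma then shows that every \(w_i'\) is divisible by \(2\), and that the \(w_i=w_{i+1}'/2\) again give ghost sequences. We therefore take \(P_i=f_{i+1}+s_2^{2^{i+1}}\), which has weight at most \(12\cdot 2^i\). Finally, \(\omega\equiv 1+2s_2\bmod 4\) gives \(\beta\equiv s_2+s_2^2\bmod 2\). Hence \(f_{i+1}\equiv s_2+s_2^{2^{i+1}}\) and \(P_i\equiv s_2\) modulo \(2\).
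\end{proof}

Put \(D'=D+4/(p-1)\). This is \((p+5)/(p-1)\) for odd \(p\) and \(16\) for \(p=2\).

\begin{proposition}\label{prop:Trivialization}
For \(0\leq j\leq r\), there is an element \(\Phi_j\in S_{D'p^j}\) such that \(\kappa+\partial\Phi_j\) vanishes on \(K_j\). If \(p=2\), then \(\Phi_j\equiv s_2\bmod 2\).
\end{proposition}
\begin{proof}
Let \(c_i(g)\) be the Witt components of the sequences in Proposition~\ref{prop:Ghost}, and let \(m_i=D'p^i-2/(p-1)\). We show by induction that \(c_i(g)\in S_{m_i}\). First,
\[
w_i(g)\in S_{Dp^i+2\eps}\subset S_{m_i-2i},
\]
because \(2\eps+2i\leq(4p^i-2)/(p-1)\). For \(l<i\), we have
\[
p^{i-l}m_l=m_i-2k_{i-l}\leq m_i-2i+2l,
\]
so \(p^lc_l(g)^{p^{i-l}}\) also lies in \(S_{m_i-2i}\). By \eqref{eq:Ghost}, so does \(p^ic_i(g)\), and \eqref{eq:Filtration} completes the induction.

In particular, \(c_i(g)\in S_{D'p^i}\). Corollary~\ref{cor:Witt} now gives \(b\in S_{D'p^j}\) with \(w_j=\partial b\) on \(K_j\). Take \(\Phi_j=P_j-p^\eps b\).
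\end{proof}

\subsection{Constructing the invariants}

\begin{theorem}\label{thm:Vanishing}
Suppose that \(p\) is odd and \(k\geq(p+37)p^{r-1}\), or that \(p=2\) and \(k\geq 162\cdot 2^r\) is even. Then \(\delta(\xi_k)=0\) in \(H^1(G;R_{2d})\).
\end{theorem}
\begin{proof}
Since \(k\) is even when \(p=2\), we have
\begin{equation}\label{eq:Exp}
\ord\big((pk)^m/m!\big)\geq\ord(pk)+(m-1)/2\quad\text{for }m\geq 1,
\end{equation}
and \((gv/v)^k=\exp(pk\,\kappa(g))\). By Proposition~\ref{prop:Trivialization}, the element
\[
y_j=v^k\exp(pk\,\Phi_j)\in v^k(1+pkS)
\]
is \(K_j\)-invariant. It is congruent to \(v^k\) modulo \(pk\), and when \(p=2\) it is congruent to \(v^k(1+2ks_2)\) modulo \(4k\). In both cases,
\begin{equation}\label{eq:Numerator}
y_j\equiv kp^{1+\eps}\xi_k\mod kp^{1+\eps}.
\end{equation}

We truncate these exponentials one subgroup at a time. For \(M\geq 2\), let \(U_M=v^k(1+pkS_M)\). This set is \(G\)-stable by \eqref{eq:Filtration}, since
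\[
(gv/v)^k=1+pk\sum_{m\geq 1}\binom{k-1}{m-1}\frac{p^{m-1}}{m}\tau_1(g)^m\in 1+pkS_2.
\]
Put
\[
n_j=2(r-j+\eps)+1,\qquad M_j=2j+D'\sum_{i=0}^jn_ip^i.
\]
We construct \(K_j\)-invariant elements \(Y_j\in U_{M_j}\), for \(0\leq j\leq r\), such that
\begin{equation}\label{eq:Approximation}
Y_j\equiv y_j\mod kp^{r-j+1+\eps}.
\end{equation}
Set \(\Phi_{-1}=0\) and
\[
X_j=\sum_{m=0}^{n_j}\frac{(pk)^m}{m!}(\Phi_j-\Phi_{j-1})^m.
\]
By \eqref{eq:Exp}, this lies in \(1+pkS_{D'n_jp^j}\) and is congruent to \(\exp(pk(\Phi_j-\Phi_{j-1}))\) modulo \(kp^{r-j+2+\eps}\). We can therefore start with \(Y_0=v^kX_0\).

Let \(j\geq 1\). The difference \(\Phi_j-\Phi_{j-1}\) is \(K_{j-1}\)-invariant, and hence so is \(Y_{j-1}X_j\). This product lies in \(U_{M_j-2}\) and is congruent to \(y_j\) modulo \(kp^{r-j+2+\eps}\). Its average
\[
Y_j=\frac1p\sum_{g\in K_j/K_{j-1}}g(Y_{j-1}X_j)
\]
is \(K_j\)-invariant, and it satisfies \eqref{eq:Approximation} because \(y_j\) is \(K_j\)-invariant. It has the form \(v^k(1+kf)\) with \(f\in S_{M_j-2}\), and \eqref{eq:Approximation} shows that \(f\in pS\). By \eqref{eq:Filtration}, \(Y_j\in U_{M_j}\). This finishes the construction.

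Write \(Y_r=v^k(1+pkf)\) with \(f\in S_{M_r}\). Deleting the terms of \(f\) which are divisible by \(p^{r+\eps}\) leaves a polynomial \(f'\) of weight at most
\[
M_r+2r\leq 4r+D'p^r\sum_{i\geq 0}(2i+2\eps+1)p^{-i}.
\]
For \(p=2\), the right side is \(4r+160\cdot 2^r\leq 162\cdot 2^r\). For odd \(p\), it is
\[
4r+\frac{p(p+1)(p+5)}{(p-1)^3}\,p^r\leq 4p^{r-1}+\Big(1+\frac{33}{p}\Big)p^r=(p+37)p^{r-1}.
\]
So \(f'\) has weight at most \(k\), and \(Y'=v^k(1+pkf')\) lies in \(R_{2d}\otimes\Z_p\).

The element \(Y'\) is congruent to the \(G\)-invariant element \(Y_r\) modulo \(kp^{r+1+\eps}\). Its average \(Y=p^{-r}\sum_{g\in G}gY'\) is thus an invariant element of \(R_{2d}\otimes\Q_p\) which is congruent to \(Y_r\) modulo \(kp^{1+\eps}\). By \eqref{eq:Numerator} and \eqref{eq:Approximation},
\[
Y/kp^{1+\eps}-\xi_k\in(R_{2d}\otimes\Q_p)\cap v^kS=R_{2d}\otimes\Z_p.
\]
Hence \(\delta(\xi_k)\) vanishes in \(H^1(G;R_{2d}\otimes\Z_p)\cong H^1(G;R_{2d})\).
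\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:General}]
By Proposition~\ref{prop:Cocycle} and Theorem~\ref{thm:OneLine}, the \(p\)-primary image in positive degrees lies in the groups generated by the \(\delta_E(\xi_k)\). When \(p=2\), the odd values of \(k\) contribute only the images of the \(\mu_{8j+1}\). For the other values, restrict to the Sylow \(p\)-subgroup. If \(r=0\), there is nothing to prove. Otherwise, \eqref{eq:Universal} reduces us to \(N_e^GMU\), where Proposition~\ref{prop:OrderP} and Theorem~\ref{thm:Vanishing} show that \(\delta(\xi_k)=0\) for \(k\geq B_r\).
\end{proof}

\section{Towards the Hurewicz image for every norm}\label{sec:Remaining}

\subsection{Comparing the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:Free}]
Proposition~\ref{prop:Reduction}, applied to \(C_2\times C_n\), lets us assume that \(n=p^r\). Part (1) is trivial for \(j=r\), and otherwise it is Theorem~\ref{thm:Lower}. In part (2), the class \(\delta(\xi_k)\) restricts to zero on \(K_j\). This is clear for \(j=0\), and otherwise it follows from \eqref{eq:Universal} together with Proposition~\ref{prop:OrderP} or Theorem~\ref{thm:Vanishing} for the group \(K_j\). Applying the transfer shows that the class is killed by \(p^{r-j}\).
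\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Squarefree}]
By Proposition~\ref{prop:Reduction}, the \(2\)-primary part is given by Theorem~\ref{thm:Hyperreal}. At a prime \(p\mid m\), the image is that of \(N_e^{C_p}MU\). There \(\delta(\xi_k)\) has order \(p\) for \(k\leq p\) by Theorem~\ref{thm:Lower}, and it vanishes for \(k>p\) by Proposition~\ref{prop:OrderP}. The other primes do not divide \(n\).
\end{proof}

Although no single group detects more than a finite part of the image of \(J\), the norms taken together attain the bound given by the \(e\)-invariant.

\begin{corollary}
Fix \(d>0\). If \(n\) is sufficiently divisible, then the kernel of
\[
\pi_{2d-1}S^0\to\pi_{2d-1}\big(N_e^{C_n}MU\big)^{h\Z}
\]
is the kernel of \(\eC\).
\end{corollary}
\begin{proof}
The group \(\cE_d\) is finite. By Theorem~\ref{thm:Free}(1), \(\delta\) is injective on its \(p\)-primary part once \(\ord n\) is large enough.
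\end{proof}

\subsection{The remaining degrees}
For odd \(p\), the image of \(\xi_k\) for \(N_e^{C_{p^r}}MU\) has order exactly
\[
\min\big(p^{1+\ord k},p^{r-j}\big)\quad\text{if }B_j\leq k<k_{j+2}\text{ and }0\leq j<r,
\]
and it is zero if \(k\geq B_r\). This leaves the values of \(k\) in the intervals
\[
p^j+p^{j-1}+\dots+1\leq k<p^j+37p^{j-1},\qquad 2\leq j\leq r,
\]
where we have only the two bounds of Theorem~\ref{thm:Free}. For \(N_e^{C_{2^r}}MU\) and even \(k\), those bounds fix the order up to a factor independent of \(r\) and \(k\), but they do not determine it in general. The constants \(37\) and \(162\) have not been optimized. None of these gaps affects Theorem~\ref{thm:Hyperreal} or Corollary~\ref{cor:Squarefree}, which are exact in all degrees.

\end{document}
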